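\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cd}{\cc^2}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\val}{val}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[Quasi-expansion and quasi-hyperbolicity]{Quasi-expansion and quasi-hyperbolicity for polynomial automorphisms of $\cd$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F80, Secondary: 37F15, 32H50}

\begin{document}

\begin{abstract}
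We show that a quasi-expanding polynomial automorphism of $\cd$ whose Jacobian has modulus at most $1$ is also quasi-contracting, hence quasi-hyperbolic in the sense of Bedford and Smillie. In particular, the three notions coincide for volume preserving maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
Let $f$ be a polynomial automorphism of $\cd$ of dynamical degree $d>1$, with Green functions $G^\pm$, and let $J^*$ be the closure of its saddle periodic points. The unstable manifold of a saddle $x$ has a uniformization $\psi_x:\cc\to W^u(x)$, unique up to rotation, such that
\begin{equation}\label{eq:norm}
\psi_x(0)=x,\qquad \max_{\abs{\xi}\leq 1}G^+(\psi_x(\xi))=1.
\end{equation}
Bedford and Smillie \cite{bs8} call $f$ {\em quasi-expanding} if the $\psi_x$ form a normal family, {\em quasi-contracting} if $f^{-1}$ is quasi-expanding, and {\em quasi-hyperbolic} if it has both properties. Hyperbolic maps are quasi-hyperbolic. So are the real maps of maximal entropy, some of which have homoclinic tangencies.

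The theory of these maps \cite{bs8, bgs, gp} takes the two halves of the definition as separate hypotheses. One would like to know whether the second is redundant when $f$ does not expand volume. This belongs to the circle of problems on quasi-hyperbolicity put forward by Bedford, see \cite{be} and \cite[\S 6]{list}. We answer it affirmatively.

\begin{thm}\label{thm:main}
Let $f$ be a polynomial automorphism of $\cd$ of dynamical degree $d>1$, with $\abs{\jac(f)}\leq 1$. If $f$ is quasi-expanding, then it is quasi-hyperbolic.
\end{thm}

Quasi-expansion can be tested on the restriction of $G^+$ to one unstable manifold (see \S\ref{subs:basics}). So quasi-hyperbolicity, like the connectivity of the Julia set \cite{bs6}, is determined by a single subharmonic function of one variable. No smallness of the Jacobian is required, and in the conservative case the theorem applies to $f^{-1}$ as well.

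\begin{cor}
If $\abs{\jac(f)}=1$, then $f$ is quasi-expanding if and only if it is quasi-contracting.
\end{cor}

Theorems 1 and 2 of Bedford, Guerini and Smillie \cite{bgs} now give the following.

\begin{cor}
If $\abs{\jac(f)}\leq 1$ and $f$ is quasi-expanding, then every point of $J^*$ has stable and unstable manifolds, which are injectively immersed copies of $\cc$. The map $f$ is uniformly hyperbolic if and only if these two families have no tangency.
\end{cor}

The closest earlier result that we know of is due to Bedford and Dujardin \cite[\S 2]{bd}. They prove that if $\abs{\jac(f)}\leq 1$, if the local unstable manifolds of saddles extend to a lamination near $J^*$, and if $G^+$ does not vanish identically on the germ of a leaf at a point of $J^*$, then $f$ is hyperbolic. This covers the case of Theorem \ref{thm:main} in which unstable manifolds have no folds. Their proof builds a dominated splitting, and there is none in the presence of a tangency.

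\subsection{One dimensional maps}
For a polynomial in one variable, quasi-expansion is equivalent to semi-hyperbolicity \cite[Appendix]{bs8}: there is no parabolic cycle, and no critical point in the Julia set is recurrent. Carleson, Jones and Yoccoz \cite{cjy} characterized this property by the geometry of the basin of infinity. Such a Julia set is porous, that is, it has holes of definite relative size at all scales (see also \cite{pr}).

In dimension two, tangencies play the part of critical points. Roughly speaking, quasi-expansion restricts the recurrence of their forward orbits, and quasi-contraction that of their backward orbits. The one dimensional model offers no link between the two: a strictly preperiodic critical point in the Julia set has backward orbits which accumulate on it. Theorem \ref{thm:main} thus has to rely on the way unstable manifolds sit in $\cd$.

\subsection{Methods}
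The heuristic picture is as follows. If stable manifolds fold many times, then the trace of the unstable manifolds on some stable disk looks like the preimage of a Julia set under $\zeta\mapsto\zeta^m$, with $m$ large. It has no sizeable hole. Near a tangency, the tips of the corresponding unstable folds then sweep out whole leaves. But quasi-expansion provides an open set which no tip can enter.

To make this precise we cut unstable manifolds into disjoint horizontal disks of bounded degree, and pass to limits with Hurwitz' Theorem, as in \cite{bs8, cont}. The defining polynomials of these disks turn out to be approximate first integrals. The main point (Proposition \ref{prop:main}) is that a family of such disks without holes is rigid, and that a rigid family cannot fold. Here we use an observation from \cite{cont}: the boundary monodromy of a horizontal disk is a cycle, which forces an even distribution of sheets. The one variable tools are Zalcman's lemma \cite{z}, Macintyre's form of the Wiman--Valiron method \cite{ma}, and the $\lambda$-lemma \cite{mss}.

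\subsection{Outline}
In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from Proposition \ref{prop:main}. That proposition is proved in Section \ref{sec:dense}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Basics}\label{subs:basics}
From now on $f$ is quasi-expanding and $\abs{\jac(f)}\leq 1$. By \cite{fm} and \cite[Prop. 1.3]{bs8} we may assume that $f$ is a composition of H\'enon maps with a saddle fixed point $p$. Put
$$W=W^u(p),\qquad X=W^u(p)\cap W^s(p).$$
For $x\in X$, let $\psi_x:\cc\to W$ be a uniformization satisfying \eqref{eq:norm}. The coordinates of $\cd$ are $(z,w)$, and $\dd_r$ is the disk of radius $r$ about $0$, with $\dd=\dd_1$. We use the following known facts.

\begin{enumerate}[(B1)]
\item The functions $G^\pm\geq 0$ are plurisubharmonic and locally H\"older, vanish exactly on $K^\pm$, and satisfy $G^\pm\circ f^{\pm1}=d\,G^\pm$. The function $G^\mp$ is proper on $K^\pm$. The set $K^\pm$ contains no line, and its closure in $\mathbb P^2$ has one point at infinity. The set $X$ is a dense subset of $J^*\subset K=K^+\cap K^-$. See \cite{bs1, bls, sib}.
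\item Let $g:\dd\to\cd$ be holomorphic, and let $E$ be the support of $dd^c(G^+\circ g)$. It has no isolated point, since $G^+$ is continuous. Every point of $E$ is a limit of parameters at which $g$ meets $W^s(p)$ transversally (\cite[\S 9]{bls}, \cite[Lemma 5.1]{dl}, \cite[\S 4]{berd}). If $E\neq\emptyset$, every open set meeting $J^*$ meets $f^m(g(E))$ for some $m\geq0$, by the convergence to the equilibrium measure proved in \cite[\S 1]{bs3}. The same holds for $f^{-1}$.
\item Quasi-expansion is equivalent to the normality of $(\psi_x)_{x\in X}$, and also to the uniform boundedness of $G^+\circ\psi_x$ on $\dd_2$. It implies that $f\circ\psi_x(\xi)=\psi_{f(x)}(\lambda_x\xi)$ with $\abs{\lambda_x}\geq\kappa>1$. See \cite[Theorem 1.2, Example 1 and \S 3]{bs8}.
\end{enumerate}

Let $\Psi$ be the closure of $\set{\psi_x,\ x\in X}$. It is compact, and by equicontinuity the $\lambda_x$ are bounded. For $\psi\in\Psi$, the set $f^{-m}(\psi(\dd_R))$ has diameter $O_R(\kappa^{-m})$, and the maximum of $G^+\circ\psi$ on $\abs\xi\leq\kappa^{-m}$ is at least $d^{-m}$. In particular $0$ is in the support of $dd^c(G^+\circ\psi)$.

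Since $\psi(\cc)\subset K^-$, neither coordinate of $\psi$ is constant. By compactness there are an integer $k$ and $\rho\in(0,1)$ such that for all $\psi\in\Psi$:
\begin{itemize}
\item[-] each coordinate of $\psi$ is at most $k$-to-one on $\dd_3$, with multiplicity;
\item[-] for $\abs\xi\leq1$, the component of $\set{\abs{z\circ\psi-z(\psi(\xi))}<\rho}$ containing $\xi$ is relatively compact in $\xi+\dd$.
\end{itemize}
Put $Y=\bigcup_{x\in X}\psi_x(\dd)$. For $y\in Y$ and $r\leq\rho$, let $P(y,r)$ be the component of $y$ in $W\cap\set{\abs{z-z(y)}<r}$, for the intrinsic topology of $W$. These sets, and their components over smaller round disks, are the {\em plaques}. By the maximum principle a plaque $V$ is a disk. It is a branched cover of degree at most $k$ of its base, with sheets $w_i(z)$, and we set
$$H_V(z,w)=\prod_i\,(w-w_i(z)).$$

Three remarks will be used repeatedly. First, a connected piece of $W$ lying over the base of $V$ is either contained in $V$ or free of zeros of $H_V$. Second, on bounded sets,
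\begin{equation}\label{eq:holder}
(G^-)^\ell\leq C\abs{H_V}
\end{equation}
for a fixed $\ell$, because $G^-$ is H\"older and vanishes on $V$. Third, for $s\leq 1/2$ the hyperbolic diameter of $P(y,sr)$ in $P(y,r)$ is $O(s^{1/k})$. Indeed the projection is a Blaschke product, and the set where its modulus is less than $s$ is covered by $k$ disks of pseudo-hyperbolic radius $s^{1/k}$.

\medskip

\noindent{\bf Convention.} We will argue with sequences, and usually omit their index $n$. All limits are taken along a fixed non-principal ultrafilter, and assertions about a sequence are meant for a set of indices in the ultrafilter. Thus bounded sequences, and locally bounded sequences of holomorphic maps, always converge.

\subsection{Preparation}

\begin{lem}\label{lem:nodisk}
A holomorphic map $g:\dd\to K$ with $g(0)\in J^*$ is constant.
\end{lem}

\begin{proof}
Suppose not. Take $x_n\in X$ tending to $g(0)$. Let $\psi=\lim\psi_{x_n}$ and $H=\lim H_{P(x_n,r)}$, with $r$ small. Near $g(0)$, the zero set of $H$ is the irreducible germ $\psi(\cc,0)$. If $H\circ g$ vanished near $0$, this germ would lie in $K$, whereas $G^+\circ\psi$ does not vanish identically near $0$. So $H_{P(x_n,r)}\circ g$ has an isolated zero $\zeta$ for some $n$.

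Let $\set{v=0}$ be a reduced equation of $W^u_{\rm loc}(p)$. For large $m$, the function $v\circ f^{-m}\circ g$ vanishes at $\zeta$ to a fixed finite order. Its leading coefficient grows exponentially, because $f^{-m}(g(\zeta))\to p$. This contradicts the Cauchy estimates, since $f^{-m}\circ g$ has values in $K$.
\end{proof}

Let $\mathcal R=\set{\psi(0):\ \psi\in\Psi,\ \psi'(0)=0}$. This set is closed and $f(\mathcal R)\subset\mathcal R$. The next lemma comes from \cite{bs8}; we include a short proof.

\begin{lem}\label{lem:R}
$\mathcal R\neq J^*$.
\end{lem}

\begin{proof}
Choose $\psi=\lim\psi_{x_n}$ in $\Psi$ so that the vanishing order of $\psi-\psi(0)$ at $0$ is maximal. If $\mathcal R=J^*$, there are $\phi_n\in\Psi$ with $\phi_n(0)=x_n$ and $\phi_n'(0)=0$. The backward iterates of $\phi_n$ converge to $p$, so $\phi_n=\psi_{x_n}\circ u_n$ with $u_n$ entire and $u_n(0)=u_n'(0)=0$. On a fixed disk about $0$ we have $\abs{z\circ\phi_n-z(x_n)}<\rho$, hence $\abs{u_n}<1$. So the order of $\lim\phi_n$ is at least twice that of $\psi$, a contradiction.
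\end{proof}

A {\em stable disk} is a uniformization $S:\cc\to W^s(p)$. We write
$$M_S(r)=\max_{\abs\zeta\leq r}G^-(S(\zeta)),\qquad X_S=S^{-1}(X).$$
If $S(0)\in X$, then $M_S(r)>0$ for $r>0$, by Lemma \ref{lem:nodisk}. For a sequence of stable disks, $\mathcal X_S$ is the closed set formed by the limits of bounded sequences in $X_S$.

\begin{lem}\label{lem:perfect}
$\mathcal X_S$ has no isolated point.
\end{lem}

\begin{proof}
It suffices to find $L$ such that $X_S$ meets $\set{1<\abs\zeta<e^{3L}}$ whenever $S(0)\in X$. There is a constant $C$ such that $M_S(r)\leq M_S(Cr)/2$ for all such $S$ and all $r$. Indeed, after applying a power of $f$, we have $1\leq M_S(Cr)\leq d$. Then $S(\dd_{Cr})$ lies in a fixed compact set, and we use the Schwarz Lemma and the continuity of $G^-$.

If $X_S$ misses the annulus, $G^-\circ S$ is harmonic there by (B2). Its circular mean is a non-negative affine function of $\log r$. By Harnack's inequality, $M_S(e^{2L})/M_S(e^L)$ is then bounded independently of $L\geq1$. This is impossible for large $L$.
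\end{proof}

Let $x$ be a sequence in $X$ and $\psi=\lim\psi_x$. Suppose that $\psi$ meets $W^s(p)$ transversally at $\xi\in\dd$. By (B2) there are such $\xi$ arbitrarily close to $0$. The intersection persists: if $\varphi$ is a fixed stable disk, then $\psi_{x_n}(\xi_n)=\varphi(\tau_n)$ with $\xi_n\to\xi$ and $\tau_n$ convergent. We call the sequence $\Sigma=\varphi(\tau_n+\cdot)$ the {\em transversal of $x$ at $\xi$}. The hypothesis on the Jacobian enters only through the next lemma.

\begin{lem}\label{lem:jac}
Let $\beta=\log d/\log\kappa$. For every transversal $\Sigma$ there is $c>0$, independent of $n$, such that $M_\Sigma(s)\geq cs^\beta$ for $0<s\leq1$.
\end{lem}

\begin{proof}
We may assume that $d^{-m-1}<M_\Sigma(s)\leq d^{-m}$ with $m\geq0$. Then $f^{-m}\circ\Sigma$ is uniformly bounded on $\dd_s$, so its derivative at $0$ is $O(1/s)$. The derivative of $f^{-m}\circ\psi_{x_n}$ at $\xi_n$ is $O(\kappa^{-m})$. The determinant of these two vectors is bounded away from $0$, by transversality and because $\abs{\jac(f)}\leq1$. Hence $s=O(\kappa^{-m})$.
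\end{proof}

\begin{prop}\label{prop:shrink}
There are $a_0,\delta_0>0$ such that if $S(0)\in X$ and $M_S(1)\leq\delta\leq\delta_0$, then $\diam S(\dd_{1/4})\leq\delta^{a_0}$.
\end{prop}

\begin{proof}
We first claim that, for small $\delta$ and a fixed $a>0$, the set $S(\dd_{1/4})$ lies within distance $\delta^a$ of some plaque $P(y,\rho)$ with $y\in X$. It is enough to prove this for any sequence with $\delta\to0$, allowing $a$ to depend on the sequence.

Let $x=S(0)$, and let $\Sigma$ be a transversal of $x$ with $\Sigma(0)\in P(x,\rho/8)$. Put $m=\lfloor\frac12\log_d(1/\delta)\rfloor$ and $s=\delta^{1/(4\beta)}$. By Lemma \ref{lem:nodisk}, the diameters of $S(\dd_{1/2})$ and $f^{-m}(S(\dd_{1/2}))$ tend to $0$. By Lemma \ref{lem:jac}, $d^mM_\Sigma(s/2)\to\infty$. So the maps $f^{-m}\circ\Sigma(s\,\cdot):\dd\to\mathbb P^2$, which are bounded at $0$, are not normal. By Zalcman's lemma, a rescaling converges to a non-constant entire curve $g$, and $g(\cc)\subset K^+$ by (B1) and Hurwitz' Theorem. The function $G^-\circ g$ is non-negative and unbounded, hence not harmonic. By (B2), $g$ meets $W$ transversally at two distinct points of $\cd$, and these intersections persist.

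We thus get two points of $X\cap\Sigma(\dd_s)$ whose images under $f^{-m}$ stay apart. The images of their plaques have diameter $O(\kappa^{-m})$. So for one of them, say $y$, the plaque $V=P(y,\rho)$ misses $S(\dd_{1/2})$. Then $H_V$ has no zero on $S(\dd_{1/2})$ nor on $P(x,\rho/2)$, and $H_V(\Sigma(0))=O(s)$. Apply Harnack's inequality to $\log(C/\abs{H_V})$, first on $P(x,\rho/2)$ and then on $S(\dd_{1/2})$. We find that $\abs{H_V}$ is bounded by a positive power of $\delta$ on $S(\dd_{1/4})$, which proves the claim.

Fix a Lipschitz constant $\Lambda\geq2$ for $f^{\pm1}$ on a large ball. Apply the claim to $f^j\circ S$, with $j=\lfloor\alpha\abs{\log\delta}\rfloor$, and pull back. Then $S(\dd_{1/4})$ lies within $\Lambda^j\delta^a$ of a set of diameter $O(\kappa^{-j})$. It remains to choose $\alpha>0$ small.
\end{proof}

The {\em valence} of a stable disk is
$$\val(S,R)=\sup_{x\in X}\#\set{\zeta\in\dd_R:\ S(\zeta)\in\psi_x(\dd)}.$$
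By (B3), $\val(f^t\circ S,R)$ is non-increasing in $t$.

\begin{lem}\label{lem:val}
There is a constant $k_0$ such that for all $S$ and $R$:
\begin{enumerate}[(i)]
\item $\val(f^t\circ S,R)\leq k_0$ for large $t$;
\item if $j\geq0$ and $\diam S(\dd_R)\leq\rho\Lambda^{-j}/4$, then $\val(S,R)\leq k_0\val(f^j\circ S,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails for every $k_0$, there are disks $\psi_{x_n}(\dd)$ with at least $n$ points in $W^s_{\rm loc}(p)$, all within $1/n$ of $p$. The limit $\psi$ takes the value $p$ finitely many times on $\overline\dd$. By Hurwitz' Theorem, near one of these parameters it has values in $W^s_{\rm loc}(p)$, hence in $K$. This contradicts Lemma \ref{lem:nodisk}.

For (ii), let $r=\rho\Lambda^{-j}/4$ and $E=S(\dd_R)\cap\psi_x(\dd)\subset X$. Consider $y_1,\dots,y_m\in E$ such that the plaques $P(f^j(y_i),\rho/3)$ are disjoint. The preimage of the $i$-th one under $f^j$ cuts a closed curve out of the ball $B(y_i,r)$. This curve has area at least $\pi r^2$, by Lelong's inequality. It lies in $\psi_{y_i}(\dd)$, which is contained in $\psi_x(\dd_3)$ by \eqref{eq:norm}. Now $\psi_x(\dd_3)\cap B(y_1,2r)$ has area at most $8k\pi r^2$, so $m\leq8k$. If the family is maximal, $f^j(E)$ is covered by the plaques $P(f^j(y_i),\rho)\subset\psi_{f^j(y_i)}(\dd)$.
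\end{proof}

\subsection{First integrals}
Fix a sequence $\delta\to0$. A sequence of numbers $c$ is {\em tiny} if $\abs c\leq\delta^a$ for some $a>0$, and {\em moderate} if $\abs c\geq\delta^A$ for some $A$. Two sequences of points are {\em adjacent} if their distance is tiny. A sequence of stable disks $S$ is adjacent to $y$ if $S(\zeta)$ is adjacent to $y$ for every bounded sequence $\zeta$.

Let $y$ be a sequence in $Y$. The limit of the degree of $P(y,\delta^\alpha)$ is monotone in $\alpha$ and at most $k$, so it is constant for small $\alpha>0$. The corresponding polynomials therefore extend one another, and we denote them by $H_y$. The {\em germ} $L(y)$ is the set of sequences lying in $P(y,\delta^\alpha)$ for some $\alpha>0$. Its elements are exactly the zeros of $H_y$ which are adjacent to $y$. Two germs are equal or disjoint. The Cauchy estimates give, at points adjacent to $y$,
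\begin{equation}\label{eq:grad}
\norm{\nabla H_y}\leq\delta^{-\e}\quad\text{for every }\e>0.
\end{equation}
Also, for $y\in X$, $\alpha>0$ and $j=\lfloor\alpha\abs{\log\delta}\rfloor$,
\begin{equation}\label{eq:germ}
\text{every sequence in } f^{-j}(\psi_{f^j(y)}(\dd))\text{ belongs to }L(y).
\end{equation}

\begin{lem}\label{lem:int}
Let $y,y'\in Y$ be adjacent.
\begin{enumerate}[(i)]
\item If $c$ is moderate, the limit of $H_y/c$ in $\cc\cup\set\infty$ is the same at all points of $L(y')$.
\item Assume that $H_y(y')$ is moderate. Then so is $H_{y'}(y)$. Put $h=H_y/H_y(y')$ and $\tilde h=H_{y'}/H_{y'}(y)$. At points adjacent to $y$ we have, with $C=C(k)$,
$$|\tilde h|\leq C(1+\abs h)^k,\qquad\text{and}\qquad \abs h\leq 1/C\ \Rightarrow\ 1/2\leq|\tilde h|\leq2.$$
The same holds with $h$ and $\tilde h$ exchanged.
\item Assume moreover that $S$ is adjacent to $y$ and that $h\circ S$ converges to a non-constant entire function $u$. Then $\tilde h\circ S$ converges to a non-constant entire function $\tilde u$. If $u$ is a polynomial, so is $\tilde u$. If $u$ is the exponential of a polynomial, then $\tilde u$ has infinitely many zeros.
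\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $y''\in L(y')$. For small $\alpha$ we have $y''\in P(y',\delta^{2\alpha})$, and $H_y$ is defined and bounded on $P(y',\delta^\alpha)$. Either it vanishes identically there, or $\log(C/H_y)$ is holomorphic with positive real part. In the second case the Schwarz Lemma gives
$$\abs{\log\frac{H_y(y'')}{H_y(y')}}=O\Big(\delta^{\alpha/k}\log\frac{C}{\abs{H_y(y')}}\Big).$$
So either the ratio tends to $1$, or neither of the two values is moderate.

(ii) If $H_{y'}(y)$ were not moderate, some $y''\in L(y')$ on the vertical line of $y$ would be at non-moderate distance from $y$. Then $H_y(y'')$ would not be moderate, contrary to (i).

Now work on the vertical line through a point $(z,w)$ adjacent to $y$. By (i), $h\to1$ at the zeros of $\tilde h$, and $\tilde h\to1$ at the zeros of $h$. We may assume $h(w)\neq0$. Let $a$ be the zero of $h$ nearest to $w$, let $b$ be a zero of $\tilde h$, and let $s=\abs{b-a}/\abs{w-a}$. Every zero $a'$ of $h$ satisfies $\abs{b-a'}\leq(2+s)\abs{w-a'}$. Hence
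$$1/2\leq\abs{h(b)}\leq s(2+s)^{k-1}\abs{h(w)}.$$
So $1/s=O(1+\abs{h(w)})$, and $s$ is large when $h(w)$ is small. Finally, $\tilde h(w)/\tilde h(a)$ is the product over $b$ of the factors $(w-b)/(a-b)$, each of which is within $1/s$ of $1$.

(iii) The first two assertions follow from the growth estimates in (ii). In the last case $\tilde u$ has finite order, and $1/2\leq\abs{\tilde u}\leq2$ far out in a sector where $u\to0$. If it had finitely many zeros, Hadamard's factorization would make it constant.
\end{proof}

\begin{lem}\label{lem:poly}
There is an integer $N$ with the following property. Let $y\in X$ and $a>0$, and let $\alpha>0$ be small in terms of $a$. Put $j=\lfloor\alpha\abs{\log\delta}\rfloor$, let $\Sigma$ be a transversal of $f^j(y)$, and let $F=H_y\circ f^{-j}\circ\Sigma$. Then for any complex sequence $s$ with $0<\abs s\leq\delta^a$:
\begin{itemize}
\item[-] the stable disk $f^{-j}\circ\Sigma(s\,\cdot)$ is adjacent to $y$;
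\item[-] if $\norm F_s$ is the maximum of $\abs F$ on $\overline\dd_{\abs s}$, then $F(s\,\cdot)/\norm F_s$ converges to a non-constant polynomial of degree at most $N$.
\end{itemize}
Moreover, every moderate $c$ with $0<c\leq\delta^{2Na}$ equals $\norm F_s$ for some moderate $s\in(0,\delta^{2a}]$.
\end{lem}

\begin{proof}
Let $r=\delta^{a/3}$ and take $\alpha$ so that $\Lambda^jr$ is tiny. By \eqref{eq:germ}, $F(0)=0$ and the points of $f^{-j}(\Sigma(\overline\dd_r))$ are adjacent to $y$. The function $t\mapsto\log\norm F_{e^t}$ is convex and bounded above for $t\leq\log r$. It is at least $\ell\beta t-O(1)$, by \eqref{eq:holder} and Lemma \ref{lem:jac}. So its slope is at most $N=\lceil2\ell\beta\rceil+1$ for $t\leq2\log r$. Hence $F(s\,\cdot)/\norm F_s$ is bounded by $R^N$ on $\dd_R$ for each $R\geq1$. Its limit vanishes at $0$ and has maximum modulus $1$ on $\overline\dd$. The last assertion follows from $\abs s^N\leq\norm F_s\leq C\abs s/r$.
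\end{proof}

By Lemma \ref{lem:perfect}, the limit polynomial is non-zero at some point of $\mathcal X_{\Sigma(s\,\cdot)}$. This gives:

\begin{cor}\label{cor:level}
If $y\in X$ and $c$ is tiny and moderate, there is $y'\in X$ adjacent to $y$ such that $H_y(y')/c$ has a finite non-zero limit.
\end{cor}

\begin{defi}
A sequence of stable disks $S$ is {\em admissible} (for $\delta$) if $S(0)\in X$, if $M_S(1)$ is moderate, and if there is $a>0$ such that $M_S(R)\leq\delta^a$ for each $R$. It has {\em finite valence} if $\lim\val(S,R)<\infty$ for each $R$. It is {\em dense} if $\mathcal X_S=\cc$.
\end{defi}

An admissible $S$ is adjacent to $S(0)$: by Proposition \ref{prop:shrink}, $\diam S(\dd_R)\leq\delta^{aa_0}$ for each $R$. If $j=\lfloor\alpha\abs{\log\delta}\rfloor$ with $\alpha$ small, then $f^{-j}\circ S$ is admissible with exponent $a/2$, and Lemma \ref{lem:val} gives
\begin{equation}\label{eq:window}
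\val(f^{-j}\circ S,R)\leq k_0\val(S,R).
\end{equation}
For any sequence $t\geq0$, the sequence $f^t\circ S$ is admissible for $d^{-t}\delta$.

Given $y\in Y$ adjacent to $S(0)$, let $E(y)\subset\cc$ be the set of limits of bounded sequences of zeros of $H_y\circ S$. We say that $y\in X$ {\em has parameter} $\zeta$ if $y_n=S_n(\zeta_n)$ with $\zeta_n\to\zeta\in\cc$. Observe that for any sequence $x$ in $X$,
\begin{equation}\label{eq:kgerms}
\text{the points of }\psi_x(\dd)\text{ adjacent to }S(0)\text{ lie in at most }k\text{ germs.}
\end{equation}
Indeed, each such germ contains a point of $\psi_x(\dd_2)$ on the vertical line of $S(0)$.

\begin{lem}\label{lem:normal}
For an admissible $S$, the following are equivalent:
\begin{enumerate}[(a)]
\item $S$ has finite valence;
\item there are $y,y'\in X$, with parameters $\zeta,\zeta'$, such that $E(y)$ and $E(y')$ are locally finite and $\zeta'\notin E(y)$;
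\item for some $y\in X$ adjacent to $S(0)$ and some sequence $c$, the functions $H_y\circ S/c$ converge to a non-constant entire function;
\item for every $y''\in Y$ adjacent to $S(0)$, there is a sequence $c$ such that $H_{y''}\circ S/c$ converges to a non-zero entire function.
\end{enumerate}
The sequences $c$ in (c) and (d) are tiny and moderate.
\end{lem}

\begin{proof}
The last assertion follows from \eqref{eq:holder} and \eqref{eq:grad}. Lemma \ref{lem:perfect} gives (a)$\Rightarrow$(b), and \eqref{eq:kgerms} gives (d)$\Rightarrow$(a).

Assume (b). The subharmonic functions $\log\abs{H_y\circ S}/\abs{\log\delta}$ are locally bounded above, and their maxima on $\overline\dd$ are bounded below. So they are bounded in $L^1_{\rm loc}$. Near $\zeta'$ they are harmonic, hence $H_y(y')$ is moderate. Define $h,\tilde h$ as in Lemma \ref{lem:int}. The sequence $h\circ S$ is normal outside $E(y)\cup E(y')$. Otherwise a Zalcman rescaling would converge to a non-constant zero-free entire function of finite order, that is, to the exponential of a polynomial. The limit of $\tilde h$ along this rescaling would be zero-free too, contradicting Lemma \ref{lem:int}(iii). Since $h(y')=1$, the minimum principle near $\zeta'$ shows that $h\circ S$ does not tend to $\infty$. By the maximum principle it converges on $\cc$. The limit is $0$ at $\zeta$ and $1$ at $\zeta'$, whence (c).

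Assume (c). By Lemma \ref{lem:perfect}, we can choose $y'\in X$ with a parameter where the limit is non-zero. Then $h\circ S$ and $\tilde h\circ S$ both have non-constant limits. Given $y''$, Lemma \ref{lem:int}(ii) allows us to assume that $h(y'')$ does not tend to $0$, after possibly exchanging $y$ and $y'$. Apply that lemma to the pair $(y,y'')$. The sequence $H_{y''}\circ S/H_{y''}(y)$ converges. Its limit is non-constant if $h(y'')$ is bounded, and has modulus at least $1/2$ otherwise. This is (d).
\end{proof}

\subsection{Conclusion}
The proof of the next proposition is postponed to Section \ref{sec:dense}.

\begin{prop}\label{prop:main}
If $S$ is admissible, dense and of finite valence, then $\lim\val(S,1)\leq kN$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:main}]
Suppose that $f$ is not quasi-contracting.

\medskip
\noindent{\bf Step 1: an exponential limit.}
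By (B3) for $f^{-1}$, the ratio $M_S(2)/M_S(1)$ is unbounded over stable disks with $S(0)\in X$. For a fixed $S$, the supremum of $M_S(2r)/M_S(r)$ over $r\geq1$ is finite. Indeed $f$ acts affinely on $W^s(p)$, so $M_S(r)$ is comparable to a power of $r$ at infinity. Rescaling at a radius which almost attains the supremum, we get a sequence $S$ with
$$M_S(2)=e^LM_S(1),\qquad M_S(4)\leq e^{2L}M_S(2),\qquad L\to\infty.$$
Fix an integer $I>(3\ell+2)/a_0$ and put $\delta=e^{-L/I}$. Cut $[2,4]$ into $I$ equal intervals. One of them, $[r_1,r_2]$, satisfies $M_S(r_1)\geq\delta^2M_S(r_2)$. After applying a power of $f$ we have
$$M_S(r_2)\leq\delta,\qquad M_S(r_1)\geq\delta^3/d,\qquad M_S(1)\leq\delta^I.$$

Let $x=S(0)$. By Proposition \ref{prop:shrink} and the Three Circles Theorem, $\diam S(\dd_r)$ is tiny for each $r<r_2$. For $t<\log r_2$, let $\mu(t)$ be the maximum of $\log\abs{H_x\circ S}$ on $\abs\zeta=e^t$, and let $\nu(t)$ be the right derivative of this convex function. By \eqref{eq:holder}, \eqref{eq:grad} and Proposition \ref{prop:shrink},
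$$\mu(\log r_1)\geq3\ell\log\delta-O(1),\qquad\mu(\log\tfrac14)\leq(a_0I-1)\log\delta.$$
So $\nu(\log r_1)\to\infty$. On a fixed compact subinterval of $(\log r_1,\log r_2)$, the total variation of $1/\nu$ therefore tends to $0$. The weak maximal inequality yields $t_n$ in the middle third of this interval such that $\abs{1/\nu(t)-1/\nu(t_n)}\leq o(1)\abs{t-t_n}$ on the whole interval. With $\nu_n=\nu(t_n)$, it follows that $\mu(t_n+u/\nu_n)-\mu(t_n)\to u$, locally uniformly in $u\in\mathbb R$.

Let $\zeta_n$ realize the maximum $\mu(t_n)$, and put
$$T(\zeta)=S\big(\zeta_n(1+\zeta/\nu_n)\big),\qquad c=H_x(T(0)).$$
The limit of $H_x\circ T/c$ equals $1$ at $0$ and is bounded by $|e^\zeta|$. Hence
\begin{equation}\label{eq:exp}
H_x\circ T/c\longrightarrow e^\zeta.
\end{equation}

The sequence $c$ is tiny and moderate. Take $y'$ from Corollary \ref{cor:level}. By Lemma \ref{lem:int}(iii), the normalized limit of $H_{y'}\circ T$ has infinitely many zeros. So $\mathcal X_T\neq\emptyset$, and $\lim\val(T,R)$ tends to infinity with $R$. After a bounded translation and a corresponding change of $c$, we may assume $T(0)\in X$. By \eqref{eq:exp} and \eqref{eq:grad}, $\diam T(\dd_{1/4})$ is moderate, and so is $M_T(1)$ by Proposition \ref{prop:shrink}. Also $M_T(R)\leq\delta$ for each $R$. Thus $T$ is admissible, and it has finite valence by Lemma \ref{lem:normal}.

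Moreover, there is $R_0$ such that $\mathcal X_T$ meets every disk of radius $R_0$. Otherwise it misses closed disks of center $\eta_i$ and radius $i$, for all $i\geq1$. Let $i=i(n)$ tend to infinity slowly enough. Then $T(\eta_i+\cdot)$ is adjacent to $x$ and satisfies \eqref{eq:exp} with the tiny and moderate sequence $ce^{\eta_i}$, while its set $\mathcal X$ is empty. We have just seen that this is impossible.

\medskip
\noindent{\bf Step 2: lowering the valence.}
Put $k_1=\max(k_0,kN)$ and $k_2=k_0^2k_1$. Fix an integer $Q$ so large that $\lim\val(T,Q)>k_2$. Let $t\geq0$ be the last time with $\val(f^t\circ T,Q)>k_1$. It exists by Lemma \ref{lem:val}(i), and this valence is at most $k_0k_1$ by Lemma \ref{lem:val}(ii). Put
$$\delta'=d^{-t}\delta,\qquad j=\lfloor\alpha\abs{\log\delta'}\rfloor,\qquad T'=f^{t-j}\circ T,$$
with $\alpha$ small. Then $T'$ is admissible for $\delta'$, and $\val(T',Q)\leq k_2$ by \eqref{eq:window}. Consequently $t>j$, so $T'$ has finite valence.

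For each $\eta\in\mathcal X_{T'}=\mathcal X_T$, choose $y_\eta\in X$ with parameter $\eta$ on $T'$. Let $h_\eta$ be a non-zero normalized limit of $H_{y_\eta}\circ T'$, relative to $\delta'$. Suppose that $h_\eta(\zeta)=0$. By Lemma \ref{lem:int}(i), $h_{\eta'}(\zeta)=h_{\eta'}(\eta)$ for all $\eta'$. We also have $e^\zeta=e^\eta$ by \eqref{eq:exp}, because $f^{j-t}$ sends $L(y_\eta)$ into a germ relative to $\delta$.

Let $\Gamma$ be the group of those elements of $2\pi i\zz$ which are periods of all the $h_{\eta'}$. Then $h_\eta$ vanishes on $\eta+\Gamma$. For $\gamma\in2\pi i\zz\setminus\Gamma$, only countably many $\eta$ satisfy $h_{\eta'}(\eta+\gamma)=h_{\eta'}(\eta)$ for all $\eta'$. Hence, for all but countably many $\eta\in\mathcal X_T$, the zero set of $h_\eta$ is exactly $\eta+\Gamma$. By Lemma \ref{lem:perfect} we can choose two such points $\eta_0,\eta_1$, within distance $2R_0$ of $0$ and $Q$ respectively.

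Since $h_0$ vanishes on $\Gamma$, this group has at most $k_2$ elements in $\dd_Q$. So its non-zero elements have modulus at least $Q/k_2$. By \eqref{eq:germ}, for $i=0,1$ the bounded parameters at which $f^t\circ T$ meets $\psi_{f^j(y_{\eta_i})}(\dd)$ have their limits in $\eta_i+\Gamma$.

\medskip
\noindent{\bf Step 3: zooming out.}
For each large $Q$ we can now choose one index $n$, with $\delta'\leq 1/Q$, such that $S_Q(\zeta)=f^t(T(Q\zeta))$ has the following properties:
\begin{itemize}
\item[-] $M_{S_Q}(1)\geq(\delta')^A$ and $M_{S_Q}(Q)\leq\delta'$, with $A$ independent of $Q$;
\item[-] every point of $\dd_Q$ is within $3R_0/Q$ of $X_{S_Q}$;
\item[-] for $i=0,1$, the point $S_Q^{-1}(f^j(y_{\eta_i}))$ is within $1/Q$ of $\eta_i/Q$, and the parameters in $\dd_Q$ at which $S_Q$ meets $\psi_{f^j(y_{\eta_i})}(\dd)$ are within $1/Q$ of $(\eta_i+\Gamma)/Q$;
\item[-] $\val(S_Q,1)>kN$.
\end{itemize}
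As a sequence indexed by $Q$, $(S_Q)$ is admissible and dense. It satisfies condition (b) of Lemma \ref{lem:normal} with parameters $0$ and $1$: the two sets $E$ are locally finite, and lie on the lines $\operatorname{Re}\zeta=0$ and $\operatorname{Re}\zeta=1$. So it has finite valence. This contradicts Proposition \ref{prop:main}.
\end{proof}

\section{Dense families of plaques}\label{sec:dense}

\subsection{Transport of density}
We first show that density passes from a stable disk to the transversals.

\begin{lem}\label{lem:transport}
Let $S$ be admissible and dense, and let $y\in X$ be adjacent to $S(0)$. Let $T$ be a sequence of stable disks adjacent to $y$. Assume that, for a moderate $c$, the sequence $H_y\circ S/c$ converges to a non-constant entire function $h$, and $H_y\circ T/c$ converges to a non-constant polynomial $q$. Then:
\begin{enumerate}[(i)]
\item $T$ is dense;
\item if $h$ has more than $\deg q$ zeros, with multiplicity, then some germ contains two points of $S$ with distinct parameters.
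\end{enumerate}
\end{lem}

\begin{proof}
For each $\zeta$ with $h(\zeta)\neq0$, choose $y_\zeta\in X$ with parameter $\zeta$ on $S$. Let $h_\zeta$ and $q_\zeta$ be the limits of $H_{y_\zeta}/H_{y_\zeta}(y)$ along $S$ and $T$. By Lemma \ref{lem:int}(iii) they exist, and $q_\zeta$ is a non-constant polynomial. A zero $\omega$ of $q_\zeta$ is the parameter on $T$ of a point of $L(y_\zeta)$. So $\omega\in\mathcal X_T$, and by Lemma \ref{lem:int}(i),
\begin{equation}\label{eq:corr}
q(\omega)=h(\zeta),\qquad q_\eta(\omega)=h_\eta(\zeta)\ \text{ for all }\eta\text{ with }h(\eta)\neq0.
\end{equation}
The curve $\set{q(\omega)=h(\zeta)}$ is a finite branched cover of the $\zeta$-plane. One of its irreducible components $\mathcal C$ contains uncountably many solutions of \eqref{eq:corr}, so \eqref{eq:corr} holds on all of $\mathcal C$.

If $(\zeta,\omega)\in\mathcal C$ and $h(\zeta)\neq0$, then $q_\zeta(\omega)=h_\zeta(\zeta)=0$, so $\omega\in\mathcal X_T$. The function $\omega$ is non-constant on $\mathcal C$. Its image is dense, because bounded holomorphic functions on $\mathcal C$ are constant. This proves (i).

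In case (ii), $h$ takes some non-zero value at more than $\deg q$ distinct points. Two of them, $\zeta$ and $\zeta'$, lift to points of $\mathcal C$ with the same $\omega$. Then $h_\zeta(\zeta')=q_\zeta(\omega)=0$, and we conclude by Hurwitz' Theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Assume that $\lim\val(S,1)>kN$. We first find a plaque which meets $S$ twice, at a definite intrinsic distance. We then show that the nearby plaques move rigidly, and compute their monodromy. The maximum principle will give the contradiction.

\medskip
\noindent{\bf Step 1: a fold.}
By \eqref{eq:kgerms}, some germ $L(y)$, with $y\in X$, contains more than $N$ points of $S(\dd)$. Lemmas \ref{lem:normal} and \ref{lem:poly} put us in the situation of Lemma \ref{lem:transport}(ii). Changing $y$, we may thus assume that $y\in X$ has parameter $\zeta_0$ and that $E(y)$ contains some $\zeta_1\neq\zeta_0$. By finite valence, there is a closed disk $\Delta$ about $\zeta_1$ which contains no other limit of parameters of points of $\psi_y(\dd)$.

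Let $t\geq0$ be the last time at which $P(f^t(y),\rho/2)$ meets $f^t(S(\Delta))$. It exists because $\psi_y(\dd)\cap S(\Delta)$ is finite and does not contain $y$. Replace $S$, $y$, $\delta$ by $f^t\circ S$, $f^t(y)$, $d^{-t}\delta$. The new $S$ is admissible, dense and of finite valence, and for a fixed small $\e_0>0$,
\begin{equation}\label{eq:fold}
P(y,\rho/2)\text{ contains a point }y'\text{ with parameter }\zeta_1,\qquad P(y,\e_0)\cap S(\Delta)=\emptyset.
\end{equation}
We translate the coordinate $z$ so that $z(y)\to0$.

Let $j=\lfloor\alpha\abs{\log\delta}\rfloor$ with $\alpha$ small. By \eqref{eq:window}, $f^{-j}\circ S$ has finite valence. Put
$$\mathbf H=\frac1c\,H_{f^{-j}(y)}\circ f^{-j},$$
where $c>0$ is chosen so that $\mathbf H\circ S$ converges to a non-zero entire function $h$. By \eqref{eq:germ}, $h(\zeta_0)=h(\zeta_1)=0$. The sequence $c$ is moderate. By \eqref{eq:grad} we have $c\leq\delta^{2Na}$ for some $a>0$ independent of $\alpha$, and we fix $\alpha$ so that Lemma \ref{lem:poly} applies with this $a$. By \eqref{eq:germ} and Lemma \ref{lem:int}(i), the limit of $\mathbf H$ is constant on $P(x,\rho)$ whenever $x\in X$ and $f^{-j}(x)$ is adjacent to $f^{-j}(y)$. This covers all the plaques considered below.

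\medskip
\noindent{\bf Step 2: rigidity.}
Let $\psi=\lim\psi_y$. By (B2) and Lemma \ref{lem:R}, $y$ has a transversal $\Sigma$ at a point $\xi$ such that
$$\psi(\xi)\notin\mathcal R,\qquad(z\circ\psi)'(\xi)\neq0,\qquad\Sigma(0)\in P(y,\rho/8).$$
By Lemma \ref{lem:poly} there is a moderate $s=O(\delta^{2a})$ such that $\mathbf H\circ\Sigma(s\,\cdot)$ converges to a non-constant polynomial $q$, with $q(0)=0$. Multiplying $s$ by a positive constant, we arrange that $q(1)\neq0$. By Lemma \ref{lem:transport}(i), for every $\omega\in\cc$ there is $x_\omega\in X$ with parameter $\omega$ on $\Sigma(s\,\cdot)$. We take $x_0=\Sigma(0)$.

Put $z_0=z(\psi(\xi))$. Near $x_0$, the manifold $W$ is a graph $w=g_0(z)$ over a fixed disk about $z_0$. We claim that there is a disk $O$ about $z_0$, independent of $\omega$, over which the piece of $W$ through $x_\omega$ is a graph $w=g_\omega(z)$. Let $x$ be any sequence in $X\cap\Sigma(\dd_{\sqrt s})$, and $\phi=\lim\psi_x$. Since $\phi(0)\notin\mathcal R$, we have $\phi'(0)\neq0$. Near $0$ the function $(w-g_0(z))\circ\psi_x$ is zero-free or identically zero, and its limit vanishes at $0$. So this limit vanishes identically, and $(z\circ\phi)'(0)\neq0$. Thus $W$ is a graph of size bounded below at $x$. As the sequence $x$ is arbitrary, the bound is uniform, which proves the claim.

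For $\omega\neq0$, the function $g_\omega-g_0$ has no zero. Its value at $z(x_\omega)$ is $bs(\omega+o(1))$, where $b\neq0$ does not depend on $\omega$. Shrink $O$. By Harnack's inequality, on $O$ the function $g_\omega-g_0$ is moderate and $o(\delta^a)$, and its logarithmic derivative is $O(\abs{\log\delta})$. By Montel's Theorem, the limits
$$\chi_\omega=\lim\frac{g_\omega-g_0}{g_1-g_0}$$
exist on $O$, and $\chi_\omega(z_0)=\omega$. Their graphs are disjoint by Hurwitz' Theorem. So they form a holomorphic motion of $\cc$, which is continuous by the $\lambda$-lemma. We claim that
\begin{equation}\label{eq:rigid}
\chi_\omega\equiv\omega\quad\text{for every }\omega\in\cc.
\end{equation}

By Lemma \ref{lem:nodisk} and (B2), $y$ has transversals $\Sigma_i$ at distinct points $\xi_i$ tending to $\xi$. Fix a large $i$ and let $z_i=z(\psi(\xi_i))$. By Rouch\'e's Theorem, the graph of $g_\omega$ meets $\Sigma_i$ at the parameter $s_i(\chi_\omega(z_i)+o(1))$, where $s_i$ is a fixed non-zero multiple of $(g_1-g_0)(z(\Sigma_i(0)))$. By Lemma \ref{lem:poly}, a multiple of $\mathbf H\circ\Sigma_i(s_i\,\cdot)$ converges to a non-constant polynomial. Since $\mathbf H\to q(\omega)$ on the graph of $g_\omega$, no normalization is needed. So $\mathbf H\circ\Sigma_i(s_i\,\cdot)$ converges to a non-constant polynomial $q_i$, and
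$$q_i(\chi_\omega(z_i))=q(\omega).$$
The continuous injective map $\omega\mapsto\chi_\omega(z_i)$ is therefore holomorphic outside a finite set. Hence it is entire, hence affine. It fixes $0$ and $1$, so it is the identity, and $q_i=q$. As the $z_i$ accumulate at $z_0$, \eqref{eq:rigid} follows.

\medskip
\noindent{\bf Step 3: blocks of sheets.}
Choose a disk $D$ about $0$, of radius between $\rho/2$ and $3\rho/4$ (strictly), whose boundary contains no limit of branch values of $P(y,\rho)$ or $P(x_1,\rho)$. Let $U$ and $V$ be the plaques over $D$ through $y$ and $x_1$; they extend across $\partial D$. Then $y'\in U$, and $g_0$, $g_1$ are sheets of $U$, $V$ respectively. These two plaques are distinct, since $\mathbf H$ tends to $0$ on $U$ and to $q(1)$ on $V$.

Consider the sheets of $U$, of $V$, and possibly of one more plaque over $D$ through a point of $S$. Let $Z$ be the finite set of limits of their branch values, and fix a base point $z_i\notin Z$. Over $z_i$, let $\mathcal K$ be the set of sheets $g$ for which $(g-g_0)/(g_1-g_0)$ has a finite limit $\omega$ at $z_i$. We call $\omega$ the {\em position} of $g$. Near $z_i$ the sheet $g$ is equal to or disjoint from $g_\omega$. So by \eqref{eq:rigid} and the theorems of Montel and Hurwitz, this ratio converges to the {\em constant} $\omega$. Intersecting with $\Sigma_i$, we see that
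\begin{equation}\label{eq:value}
\mathbf H\to q(\omega)\ \text{ on a plaque having a sheet of position }\omega.
\end{equation}

Continue the sheets along a path in $\overline D\setminus Z$. They remain disjoint. By Montel's Theorem and analytic continuation, the ratios above still converge to the same constants for the sheets of $\mathcal K$, and to $\infty$ for the others. We call the continuation of $\mathcal K$ a {\em block}; the path assigns positions to its sheets. A block consists of all the sheets at distance $O(\abs{g_1-g_0})$ from $g_0$, where $g_0$ and $g_1$ have been continued along the path. Hence two blocks over the same point are nested or disjoint. They have the same cardinality, so they are equal or disjoint.

\begin{lem}\label{lem:link}
In every block, the sheets of $U$ have position $0$ and those of $V$ have position $1$.
\end{lem}

\begin{proof}
It suffices to treat one block $\mathcal K_0$ over a point of $\partial D$. Let $\mathcal K_0,\dots,\mathcal K_{m-1}$ be its orbit under the monodromy along $\partial D$. This monodromy permutes the sheets of $U$ cyclically, because $U$ is a disk. So the sheets of $U$ are distributed evenly among these $m$ blocks, say $e$ in each. The monodromy $\sigma$ of $m$ turns is transitive on the sheets of $U$ in $\mathcal K_0$, and likewise for $V$.

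Choose a sheet $v\in\mathcal K_0$ of $V$ and sheets $a_l\in\mathcal K_l$ of $U$. By \eqref{eq:value}, the position of $v$ differs from those of the sheets of $U$ in $\mathcal K_0$. So along $\partial D$ we have
$$H_U(z,v)=(C+o(1))\,(v-a_0)^e\,\Pi^e,\qquad\Pi=\prod_{l=1}^{m-1}(v-a_l),\qquad C\neq0.$$
Let $\theta$ and $\theta'$ be the increments of $\arg(v-a_0)$ and $\arg\Pi$ over $m$ turns. Another choice of $v$ and of the $a_l$ multiplies $\Pi$ by $1+o(1)$, and multiplies $v-a_0$ by a function converging to a non-zero constant. This has two consequences. First, $\theta'\in2\pi\zz+o(1)$. Second, each further series of $m$ turns produces the same increments, up to $o(1)$.

After a bounded number of such series, $v$ has described a closed curve in the closed disk $\overline V$, on which $H_U$ has no zero. So $\theta+\theta'=o(1)$, and $\theta\in2\pi\zz+o(1)$.

Since continuation preserves the limit ratios, $\sigma$ acts on the positions in $\mathcal K_0$ by an affine map. Its multiplier is $\lim(\sigma v-\sigma a_0)/(v-a_0)$, which is positive by what precedes. This map permutes a finite set with at least two elements, so it is the identity. The lemma follows by transitivity.
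\end{proof}

\noindent{\bf Step 4: conclusion.}
Choose $\e<\e_0$ such that $\partial\dd_\e$ contains no limit of branch values of $U$ or $V$. Let $A$ and $A'$ be the components of $U$ over $\dd_\e$ containing $y$ and $y'$. They are distinct by \eqref{eq:fold}. Since $A$ is a disk, its sheets over $\partial\dd_\e$ are distributed evenly over one monodromy orbit $\mathcal O$ of blocks. Let $m$ be the length of this orbit. Let $B$ be a component of $V$ over $\dd_\e$ with sheets in $\mathcal O$; these are evenly distributed too. Consider
$$u=\frac{\log\abs{H_A}}{\deg A}-\frac{\log\abs{H_B}}{\deg B}.$$
By Lemma \ref{lem:link}, along a sheet over $\partial\dd_\e$ we have
\begin{equation}\label{eq:u}
u\longrightarrow
\begin{cases}
0&\text{if the sheet is in no block of }\mathcal O,\\[2pt]
\dfrac1m\log\abs{\dfrac{\omega}{\omega-1}}&\text{if it has position }\omega\text{ in a block of }\mathcal O.
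\end{cases}
\end{equation}
This holds for the sheets of an additional plaque as well. We may have to move $\e$ slightly to avoid its branch values, but this does not change $u$. Note also that $u$ is harmonic on every plaque over $\dd_\e$ other than $A$ and $B$.

Let us now restrict $u$ to $S$. At points adjacent to $y$, the polynomial $H_A$ is the product of the $H_x$ over the distinct germs of the points $x\in A$ above $z(y)$. If $x$ is adjacent to $y$, Lemma \ref{lem:normal}(d) applies. If not, $H_x\circ S/H_x(y)\to1$. The same goes for $B$. So suitable multiples of $H_A\circ S$ and $H_B\circ S$ converge to non-zero entire functions $h_A$ and $h_B$. For some real sequence $c'$ we get
$$u\circ S-c'\longrightarrow u_\infty=\frac{\log\abs{h_A}}{\deg A}-\frac{\log\abs{h_B}}{\deg B},$$
locally uniformly outside the zeros of $h_Ah_B$. By \eqref{eq:fold}, $h_A(\zeta_0)=0$ and $h_A(\zeta_1)\neq0$. The function $h_B$ vanishes at neither point, since $\mathbf H\to q(1)\neq0$ on $B$ while $h(\zeta_0)=h(\zeta_1)=0$. Thus
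\begin{equation}\label{eq:last}
u_\infty(\zeta_0)=-\infty,\qquad u_\infty(\zeta_1)\text{ is finite.}
\end{equation}

Let $\zeta$ satisfy $h_A(\zeta)h_B(\zeta)\neq0$ and $h(\zeta)\notin\set{0,q(1)}$. Since $S$ is dense, there is a point of $X$ with parameter $\zeta$. Let $A_\zeta$ be its plaque over $\dd_\e$. By \eqref{eq:value}, no sheet of $A_\zeta$ has position $0$ or $1$. By \eqref{eq:u} and the maximum principle, $u$ is bounded on $A_\zeta$. Hence $c'$ is bounded, and we may take $c'=0$.

If $A_\zeta$ has no sheet in $\mathcal O$, the same argument gives $u_\infty(\zeta)=0$. But $u_\infty$ is non-constant and harmonic outside a discrete set, so its zero set is nowhere dense. Therefore, for $\zeta$ in a dense open set, the sheets of $A_\zeta$ lie in $\mathcal O$.

We can repeat this reasoning with $A'$ and $\zeta_1$ in place of $A$ and $\zeta_0$; it only uses the first half of \eqref{eq:last}. For $\zeta$ in a dense open set, the sheets of $A_\zeta$ thus lie in the orbit of blocks of $A'$. So this orbit is $\mathcal O$. By Lemma \ref{lem:link}, the sheets of $A'$ have position $0$ in it. By \eqref{eq:u} and the maximum principle, $u\to-\infty$ uniformly on $A'$. In particular $u_\infty(\zeta_1)=\lim u(y')=-\infty$, which contradicts \eqref{eq:last}. \qed

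\begin{thebibliography}{BGS}

\bibitem[Be]{be} Bedford, Eric.
{\em Dynamics of polynomial diffeomorphisms of $\cd$: foliations and laminations.}
{\tt arXiv:1501.01402}.

\bibitem[BD]{bd} Bedford, Eric; Dujardin, Romain.
{\em Topological and geometric hyperbolicity criteria for polynomial automorphisms of $\cd$.}
Ergodic Theory Dynam. Systems 42 (2022); {\tt arXiv:2006.02088}.

\bibitem[BGS]{bgs} Bedford, Eric; Guerini, Lorenzo; Smillie, John.
{\em Hyperbolicity and quasi-hyperbolicity in polynomial diffeomorphisms of $\cd$.}
{\tt arXiv:1601.06268}.

\bibitem[BLS]{bls} Bedford, Eric; Lyubich, Mikhail; Smillie, John.
{\em Polynomial diffeomorphisms of $\cd$. IV: The measure of maximal entropy and laminar currents.}
Invent. Math. 112 (1993), 77--125.

\bibitem[BS1]{bs1} Bedford, Eric; Smillie, John.
{\em Polynomial diffeomorphisms of $\cd$: currents, equilibrium measure and hyperbolicity.}
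Invent. Math. 103 (1991), 69--99.

\bibitem[BS3]{bs3} Bedford, Eric; Smillie, John.
{\em Polynomial diffeomorphisms of $\cd$. III. Ergodicity, exponents and entropy of the equilibrium measure.}
Math. Ann. 294 (1992), 395--420.

\bibitem[BS6]{bs6} Bedford, Eric; Smillie, John.
{\em Polynomial diffeomorphisms of $\cd$. VI. Connectivity of $J$.}
Ann. of Math. (2) 148 (1998), 695--735.

\bibitem[BS8]{bs8} Bedford, Eric; Smillie, John.
{\em Polynomial diffeomorphisms of $\cd$. VIII. Quasi-expansion.}
Amer. J. Math. 124 (2002), 221--271.

\bibitem[BeD]{berd} Berger, Pierre; Dujardin, Romain.
{\em On stability and hyperbolicity for polynomial automorphisms of $\cd$.}
Ann. Sci. \'Ec. Norm. Sup\'er. (4) 50 (2017), 449--477.

\bibitem[CJY]{cjy} Carleson, Lennart; Jones, Peter; Yoccoz, Jean-Christophe.
{\em Julia and John.}
Bol. Soc. Brasil. Mat. 25 (1994), 1--30.

\bibitem[Du]{cont} Dujardin, Romain.
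{\em Continuity of Lyapunov exponents for polynomial automorphisms of $\cd$.}
Ergodic Theory Dynam. Systems 27 (2007), 1111--1133.

\bibitem[DL]{dl} Dujardin, Romain; Lyubich, Mikhail.
{\em Stability and bifurcations for dissipative polynomial automorphisms of $\cd$.}
Invent. Math. 200 (2015), 439--511.

\bibitem[FM]{fm} Friedland, Shmuel; Milnor, John.
{\em Dynamical properties of plane polynomial automorphisms.}
Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem[GP]{gp} Guerini, Lorenzo; Peters, Han.
{\em Julia sets of complex H\'enon maps.}
{\tt arXiv:1706.00220}.

\bibitem[Ma]{ma} Macintyre, A. J.
{\em Wiman's method and the ``flat regions'' of integral functions.}
Quart. J. Math. Oxford 9 (1938), 81--88.

\bibitem[MSS]{mss} Ma\~n\'e, Ricardo; Sad, Paulo; Sullivan, Dennis.
{\em On the dynamics of rational maps.}
Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 193--217.

\bibitem[PR]{pr} Przytycki, Feliks; Rohde, Steffen.
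{\em Porosity of Collet--Eckmann Julia sets.}
Fund. Math. 155 (1998), 189--199.

\bibitem[Si]{sib} Sibony, Nessim.
{\em Dynamique des applications rationnelles de $\mathbb P^k$.}
Panoramas et Synth\`eses 8 (1999), 97--185.

\bibitem[X]{list} X\'enelkis de H\'enon, Julia.
{\em H\'enon maps: a list of open problems.}
Arnold Math. J. 10 (2024); {\tt arXiv:2312.03907}.

\bibitem[Z]{z} Zalcman, Lawrence.
{\em Normal families: new perspectives.}
Bull. Amer. Math. Soc. 35 (1998), 215--230.

\end{thebibliography}
\end{document}
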